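\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hyb}{\mathrm{hyb}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\wt}{\widetilde}

\title[Narasimhan--Simha measures in multi-parameter degenerations]{Narasimhan--Simha measures in multi-parameter degenerations and on the moduli space of stable pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

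\begin{document}

\begin{abstract}
Let $m\geq2$. We determine the asymptotics of the $m$-th Narasimhan--Simha measure on a hybrid space, for families of minimal models whose base and fibers have arbitrary dimension. The answer is an explicit sum of Narasimhan--Simha measures on strata times Lebesgue measures on products of simplices. It holds however the parameters tend to zero. We then define the measure for every stable pair, as a sum over its log canonical centers, and prove that it varies continuously over the KSBA moduli space. Both results also hold for the pluri-Bergman measure.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a compact complex manifold and $m$ a positive integer. Let $E$ be a finite-dimensional space of meromorphic $m$-canonical forms on $Y$ which are \emph{integrable}, in the sense that $\int_Y|\theta|^{2/m}<\infty$. The \emph{Narasimhan--Simha measure} \cite{NS68} and the \emph{pluri-Bergman measure} of $E$ are
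\[
\tau_E=\max\Big\{|\theta|^{2/m} \;\Big|\; \theta\in E,\ \int_Y|\theta|^{2/m}=1\Big\},
\qquad
\mu_E=\sum_j\frac{|\theta_j|^2}{\tau_E^{m-1}}.
\]
Here $(\theta_j)$ is an orthonormal basis for the pairing $\int_Y\theta\overline{\theta'}/\tau_E^{m-1}$, and both measures are zero if $E=0$. The measures of a projective klt pair $(X,B)$ are obtained by viewing $E=H^0(X,mK_X+mB)$ as a space of forms on a resolution.

The positivity properties of $\tau_E$ in families are studied in \cite{Tsu07,BP08,Tak16,PT18}. We are concerned with its weak limits. The closest earlier work is that of Shivaprasad \cite{Shi20}. For one-parameter families of curves, he proved that both measures converge on a hybrid space whose central fiber is a metrized curve complex in the sense of \cite{AB15}. He also extended the Narasimhan--Simha measure continuously to $\overline{\mathcal M}_g$ for $m\geq 2$, and asked for a higher-dimensional version of his convergence theorem. The limit of a single volume form in a one-parameter family was found by Boucksom and Jonsson \cite{BJ17}. The case $m=1$ for curves is treated in \cite{Shi20A} and, with several parameters, in \cite{AN20}.

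In this paper both the fibers and the base have arbitrary dimension. Fix $m\geq2$. A \emph{minimal family} is a projective locally stable family $f\colon(X,B)\to S$ with connected fibers, such that $mB$ is integral and $K_{X/S}+B$ is semiample over $S$. We write $g\colon X\to P$ for its relative ample model. Stable families are those with $X=P$. We do not assume that $m(K_{X/S}+B)$ is Cartier.

Suppose first that $S$ is smooth and affine and that the generic fiber is klt. Let $t_1,\dots,t_r$ be coordinates at a point $0\in S$, let $\Sigma=\{t_1\cdots t_r=0\}$, and let $Y\to X$ be a semistable resolution (Section \ref{secHybrid}). Such a resolution exists after an alteration of $S$. A stratum $W$ of $Y_0$ lies on $k_i+1$ components of $\{t_i=0\}$, for some $k_i\geq0$. We attach to it a product $\sigma_W$ of simplices of dimensions $k_1,\dots,k_r$, the Lebesgue probability measure $\lambda_W$ on $\sigma_W$, and the function
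\begin{equation}\label{eqnVolume}
c_W(s)=\prod_{i=1}^r\frac{(2\pi\ell_i)^{k_i}}{k_i!},\qquad \ell_i=\log|t_i(s)|^{-1}.
\end{equation}
The sets $W\times\sigma_W$ form the central fiber of a hybrid space $Y^\hyb$.

Following Koll\'ar \cite{Kol16}, we call $W$ a \emph{source} if it is a log canonical stratum for $(X,B+f^*\Sigma)$ and no smaller one has the same image in $P$. Let $\tau_W$ and $\mu_W$ be the measures of the space of integrable residues along $W$ of sections of $m(K_{X/S}+B)$. Put
\[
w_W(s)=\frac{c_W(s)}{\sum_{W'}c_{W'}(s)},
\]
where $W'$ runs through the sources with the same image in $P$ as $W$. Let $\tau_s$ and $\mu_s$ be the measures of $(X_s,B_s)$, viewed on $Y_s$.

\begin{mainthm}\label{thmA}
As $s\to0$ in $S\setminus\Sigma$,
\[
\tau_s-\sum_W w_W(s)\,\tau_W\otimes\lambda_W\to0
\quad\text{and}\quad
\mu_s-\sum_W w_W(s)\,\mu_W\otimes\lambda_W\to0
\]
weakly on $Y^\hyb$. The sums are over the sources in $Y_0$.
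\end{mainthm}

No relation between the $\ell_i$ is assumed. The measures $\tau_W\otimes\lambda_W$ are mutually singular. Hence $\tau_s$ converges along a sequence if and only if the weights of the sources with $\tau_W\neq0$ do. This always happens when $r=1$. For a one-parameter family of curves, a node of $P_0$ whose preimage contains $N$ nodes has $N$ sources, each of weight $1/N$. This is the limit found in \cite{Shi20}.

After an alteration and a birational change, Theorem \ref{thmA} applies to every family of klt pairs whose generic fiber has a good minimal model (Proposition \ref{propAnyFamily}). Good minimal models are known to exist for pairs of log general type and in dimension at most three. The recent preprints \cite{OAI26,HJL26} assert that they exist whenever $K+B$ is pseudo-effective. Granting this, Theorem \ref{thmA} covers every family of klt pairs for which the measures are nonzero. None of our proofs use these preprints.

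The weights over a given subvariety of $P$ add up to one, which suggests that the direction of approach becomes invisible on $P$. To state this, we define the two measures for an arbitrary fiber $(X_s,B_s)$ of a minimal family, possibly non-normal. A \emph{center} $Z$ is the image in $P_s$ of an irreducible component or of a log canonical center of the fiber. The pushforwards $\tau_Z,\mu_Z$ of the measures $\tau_W,\mu_W$ on a source $W$ of $Z$ do not depend on $W$ (Section \ref{subsecMeasures}). We set
\begin{equation}\label{eqnDefinition}
\tau_{X_s,B_s}=\sum_Z\tau_Z,\qquad \mu_{X_s,B_s}=\sum_Z\mu_Z.
\end{equation}
For a klt pair these are the usual measures, pushed forward to $P_s$.

\begin{mainthm}\label{thmB}
Let $(X,B)\to S$ be any minimal family over a reduced base. Then $s\mapsto\tau_{X_s,B_s}$ and $s\mapsto\mu_{X_s,B_s}$ are weakly continuous maps from $S$ to the space of Radon measures on $P$.
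\end{mainthm}

\begin{maincor}\label{corC}
Let $\overline M$ be the KSBA moduli space of stable pairs of given dimension and volume, with given coefficients in $\frac1m\Z$. Let $\overline C\to\overline M$ be the coarse space of the universal family. The pushforwards of $\tau_{X,B}$ and $\mu_{X,B}$ to $\overline C$ depend continuously on $[X,B]\in\overline M$. In particular, this holds for every $m\geq2$ on the moduli space of stable varieties.
\end{maincor}

For example, if $m(K_X+B)$ is Cartier and ample, every zero-dimensional center carries a unit Dirac mass. For stable curves, $\tau_{X,0}$ is the measure defined in \cite[Section 7]{Shi20}. A remark in that section suggests that the pluri-Bergman measure should not extend continuously to $\overline{\mathcal M}_g$. Corollary \ref{corC} shows that it does.

Theorem \ref{thmB} is sharp in two respects. It fails for $m=1$, already for stable curves \cite{Shi20A,AN20}. Also, $P$ cannot be replaced by $X$. If the two nodes of a cycle of two rational curves are smoothed with parameters $t_1,t_2$, then by Theorem \ref{thmA} they receive the masses $\ell_i/(\ell_1+\ell_2)$ asymptotically, and these have no limit.

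\subsection*{Method of proof}
As in \cite{Shi20}, we look for a basis of pluricanonical forms in which $\int|\theta|^{2/m}$ splits asymptotically as a sum. With several parameters, it is not enough to choose this basis on the central fiber and extend it arbitrarily. An error of size $|t_2|$ in a residue can contribute $|t_2|^{2/m}\log|t_1|^{-1}$, which is unbounded. For each center $Z$ in $P_0$, we therefore construct sections that vanish on every center \emph{of the total space} not containing $Z$. This uses the vanishing theorem of Ambro and Fujino, and it is where $m\geq2$ is essential.

Koll\'ar's theory of sources, together with a local computation modeled on \cite{BJ17}, shows that such a section concentrates at the sources of $Z$. Sections belonging to different centers then have mutually singular limits. This allows us to pass to the limit in the nonlinear expressions defining $\tau$ and $\mu$.

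\subsection*{Further questions}
Our estimates are not uniform in $m$, and we do not treat the limit $m\to\infty$. It would also be interesting to know whether the measures in Corollary \ref{corC} have a logarithmic modulus of continuity.

\subsection*{Organization of the paper}
Section \ref{secPrelim} collects the birational geometry we need and justifies the definition \eqref{eqnDefinition}. Section \ref{secHybrid} introduces the hybrid space, and Section \ref{secSections} constructs the basis. Theorem \ref{thmA} is proved in Sections \ref{secNS} and \ref{secPB}. Theorem \ref{thmB} and Corollary \ref{corC} are proved in Section \ref{secModuli}.

\section{Preliminaries}\label{secPrelim}

All varieties and families are algebraic over $\C$, and all measures refer to the classical topology. We write $p=2/m\leq1$. For $\theta=b\,(dz_1\wedge\dots\wedge dz_n)^{\otimes m}$, the measure $|\theta|^p$ is $|b|^p$ times Lebesgue measure. On a point it is $|b|^p$ times the Dirac mass.

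\subsection{Families}
We use the terminology of \cite{Kol13,Kol23}. A family $f\colon(X,B)\to S$ over a reduced base is \emph{locally stable} if $f$ is flat, $B$ is a relative Mumford $\Q$-divisor, $K_{X/S}+B$ is $\Q$-Cartier, and the fibers are semi-log canonical (slc). By ``$mB$ is integral'' we mean that $mB$ is a relative Mumford $\Z$-divisor. Minimal families are preserved by base change.

About $g\colon X\to P$ we use only that it is surjective with connected fibers, and that a multiple of $K_{X/S}+B$ is the pullback of a relatively ample line bundle. These properties are also preserved by base change. Stein factorization changes $P$ only by a homeomorphism, so we may assume $g_*\cO_X=\cO_P$ whenever convenient.

We will use the following criterion \cite[Theorem 4.54, Corollary 4.55]{Kol23}.
\begin{itemize}
\item[(LS)] For smooth $S$, the family $f$ is locally stable if and only if $(X,B+f^*\Sigma)$ is slc for every snc divisor $\Sigma$ on $S$. If $f$ is equidimensional, then near a point $0$ it suffices to test one $\Sigma$ that has $0$ as a stratum.
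\end{itemize}
In particular, over a smooth base every log canonical center of $(X,B)$ dominates $S$.

\subsection{Centers and sources}
In the rest of this section, $(X,\Delta)$ is a quasi-projective slc pair with $m\Delta$ integral, and $\cF=\cO_X(mK_X+m\Delta)$. We are given a projective surjection $g\colon X\to P$ with connected fibers, such that the reflexive power $\cF^{[N]}$ is isomorphic to $g^*A$ for a line bundle $A$ and an even integer $N$.

A \emph{log resolution} is a projective resolution $\rho\colon Y\to X$ of the normalization of $X$ such that $\Delta_Y$, defined by $K_Y+\Delta_Y=\rho^*(K_X+\Delta)$, has snc support. Put $\gamma=g\circ\rho$. An \emph{lc stratum} is a component of $Y$, or a component of an intersection of divisors having coefficient one in $\Delta_Y$. A \emph{center} is the image under $\gamma$ of an lc stratum. A \emph{source} of a center $Z$ is an lc stratum that is minimal among those with image $Z$. We write $\partial Z$ for the union of the centers strictly contained in $Z$.

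A section $\theta$ of $\cF$ has a Poincar\'e residue $\Res_W\theta$ along each lc stratum $W$. It is a meromorphic $m$-canonical form on $W$, well defined up to sign.

The next proposition is due to Koll\'ar when $X$ is normal and $Y$ is replaced by a dlt model. We explain how to deduce the form that we need.

\begin{prop}\label{propSources}
The set of centers does not depend on $Y$. Let $Z$ be a center.
\begin{enumerate}
\item Every lc stratum $W$ with $\gamma(W)\supset Z$ contains a source of $Z$.
\item For $\theta\in H^0(X,\cF)$, the measure $\gamma_*|\Res_W\theta|^p$ is the same for all sources $W$ of $Z$, on all log resolutions.
\end{enumerate}
\end{prop}

\begin{proof}
We first compare log resolutions, as in \cite[\S8]{Kol16}. By principalization and weak factorization \cite{AKMW02}, it suffices to consider the blowup $Y'\to Y$ of a smooth subvariety $C$ having normal crossings with $\Delta_Y$. If $C$ is not an lc stratum, then it contains none, and the lc strata of $Y'$ are the strict transforms of those of $Y$. If $C$ is an lc stratum, then the lc strata inside $C$ are replaced by the coordinate projective subbundles over them, and the smallest of these subbundles are sections.

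In both cases, each lc stratum $W'$ of $Y'$ maps onto an lc stratum of $Y$. Moreover, for every lc stratum $W_1$ contained in this image, $W'$ contains an lc stratum that maps birationally onto $W_1$ with the same residues up to sign. It follows that the centers, the validity of (1), and the set of measures occurring in (2) are the same for $Y$ and $Y'$.

If $X$ is normal, take for $Y$ a log resolution of a dlt modification that is an isomorphism at the generic points of all lc centers. Then (1) follows from \cite[Theorem 10]{Kol16}, and (2) from \cite[Proposition 14]{Kol16} applied to $\theta^N$.

In general, let $\bar X$ be the normalization of $X$, and let $\bar D^n$ be the normalization of the conductor, with its gluing involution $\iota$. Let $\bar P$ and $Q$ be the Stein factorizations of $\bar X\to P$ and $\bar D^n\to P$, and let $a\colon Q\to\bar P$ be the induced finite map. By \cite[Corollary 11]{Kol16}, a subvariety $Z'\subset Q$ is a center for $\bar D^n$ if and only if $a(Z')$ is a center for $\bar X$. In that case a source of $Z'$ is a source of $a(Z')$. The involution $\iota$ acts on $Q$, and it preserves the different and the residue of $\theta^N$.

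Now $X$ is the quotient of $\bar X$ by the equivalence relation generated by $\iota$ (see \cite[Section 5.1]{Kol13}), and the fiber of $g$ over a general point of $Z$ is connected. Hence any two subvarieties of $\bar P$ mapping onto $Z$ are joined by a chain of pairs $a(Z'),a(\iota Z')$. So all of them are centers, and they all give the same measure on $Z$. Both assertions now follow from the normal case.
\end{proof}

\begin{prop}[Ambro, Fujino]\label{propQlc}
Assume that $g_*\cO_X=\cO_P$, and write $K_X+\Delta\sim_\Q g^*\omega$. Let $T$ be a union of centers, with its reduced structure.
\begin{enumerate}
\item The intersection of two centers is a union of centers, and $T$ is seminormal.
\item If $P$ is projective over an affine variety and $M$ is a line bundle with $M-\omega$ ample, then $H^0(P,M)\to H^0(T,M|_T)$ is surjective.
\end{enumerate}
\end{prop}

\begin{proof}
By \cite[Theorem 1.2]{Fuj14}, $X$ has a quasi-log canonical structure whose strata are its slc strata. Since $g_*\cO_X=\cO_P$, composing with $g$ gives a quasi-log canonical structure on $[P,\omega]$ whose strata are the centers. The assertions are then \cite[Theorem 4.4, Propositions 4.7 and 4.8]{Amb03}; see also \cite[Theorems 6.3.5 and 6.3.11]{Fuj17}.
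\end{proof}

\subsection{The measures of a singular pair}\label{subsecMeasures}
The zero set of $\theta^N$ is a union of fibers of $g$. We say that $\theta$ \emph{vanishes on} $T\subset P$ if $\theta^N$ vanishes on $g^{-1}(T)$.

Choose local coordinates $z_j$ on $Y$ adapted to $\Delta_Y$, and let $1-a_j$ be the coefficient of $\{z_j=0\}$ in $\Delta_Y$. Then $a_j\geq0$ and
\begin{equation}\label{eqnLocal}
|\theta|^p=|b(z)|^{p/N}\prod_j|z_j|^{2a_j}\prod_j\Big|\frac{dz_j}{z_j}\Big|^2,
\end{equation}
where the holomorphic function $b$ represents $\theta^N$ in a local frame of $\gamma^*A$. The measure $|\Res_W\theta|^p$ is obtained by restricting $b$ to $W$ and omitting the coordinates that define $W$. In particular, $\theta$ vanishes on $\gamma(W)$ if and only if $\Res_W\theta=0$, so this is a linear condition.

Let $W$ be a source of a compact center $Z$. By \eqref{eqnLocal}, $\Res_W\theta$ is integrable if and only if $\theta$ vanishes on the images of all lc strata strictly inside $W$. By minimality of $W$ and Proposition \ref{propSources}(1), the union of these images is $\partial Z$. Thus
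\begin{equation}\label{eqnIntegrable}
\Res_W\theta\text{ is integrable}\iff\theta\text{ vanishes on }\partial Z.
\end{equation}
The space of integrable residues is therefore isomorphic to
\[
G_Z=\{\theta\text{ vanishing on }\partial Z\}/\{\theta\text{ vanishing on }Z\}.
\]
Its two measures on $W$ are denoted by $\tau_W$ and $\mu_W$.

The following notation treats both measures at once. Let $E$ be a vector space mapping linearly to $m$-canonical forms on a manifold. In local coordinates, evaluation at a point gives an element $e\in E^*$. Call $\Phi\colon E^*\to\C$ \emph{homogeneous} if it is continuous and $\Phi(a\xi)=|a|^p\Phi(\xi)$ for all $a\in\C$. Then $\Phi(e)$ is a density that does not depend on the coordinates. For a space $E$ as in the introduction, put $n(v)=\int|e(v)|^p$ and $\Phi(\xi)=\max_{v\neq0}|\xi(v)|^p/n(v)$. Then
\begin{equation}\label{eqnFormulas}
\tau_E=\Phi(e),\qquad
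H(v,v')=\int\frac{e(v)\overline{e(v')}}{\Phi(e)^{m-1}},\qquad
\mu_E=\frac{\|e\|^2_{H^*}}{\Phi(e)^{m-1}},
\end{equation}
where $H^*$ is the Hermitian form dual to $H$. All the densities here are homogeneous functions of $e$, extended by zero at $e=0$.

Now let $E$ be a space of sections of $\cF$, let $\theta_1\in E$, and let $\Omega\subset P$ be the open set where $\theta_1$ does not vanish. Since $\cF$ is $S_2$ and invertible in codimension one, $\theta_1$ generates $\cF$ over $g^{-1}(\Omega)$. The ratios $\theta/\theta_1$ are thus regular there, and so they are constant on the fibers of $g$. Consequently, for evaluation $e$ of the residues along any lc stratum,
\begin{equation}\label{eqnRatio}
\Phi(e)=(\psi\circ\gamma)\,|\Res\theta_1|^p\quad\text{over }\Omega,
\end{equation}
where $\psi$ is a continuous function on $\Omega$ depending only on $\Phi$ and $\theta_1$.

Combining \eqref{eqnRatio} with Proposition \ref{propSources}(2), we see that the function $n$ and the form $H$ on $G_Z$ do not depend on the source $W$. We denote them by $n_Z$ and $H_Z$. For the same reason, $\tau_Z=\gamma_*\tau_W$ and $\mu_Z=\gamma_*\mu_W$ do not depend on $W$. This justifies \eqref{eqnDefinition}.

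\section{The hybrid space}\label{secHybrid}

\subsection{Semistable resolutions}
Let $f\colon(X,B)\to S$ be a minimal family with $S$ smooth and affine of dimension $r\geq1$. Let $t_1,\dots,t_r$ be \'etale coordinates on $S$ whose only common zero is $0$. Put
\[
\Sigma=\{t_1\cdots t_r=0\},\qquad U=S\setminus\Sigma,\qquad \Delta=B+f^*\Sigma.
\]
We shrink $S$ around $0$ freely. The pair $(X,\Delta)$ is slc by (LS). We identify $K_{X/S}+B$ with $K_X+\Delta$ by means of the form $\bigwedge_i dt_i/t_i$. Unless another pair is named, centers and sources refer to $(X,\Delta)$. The centers of $(X,B)$ are exactly the centers that dominate $S$.

A \emph{semistable resolution} is a log resolution $\rho\colon Y\to X$, or a component of one, with the following property. There is an snc divisor $D$ containing the exceptional locus, the support of $\Delta_Y$ and the preimage of $\Sigma$. Near each point of $Y_0$ there are coordinates in which $D$ is a union of coordinate hyperplanes and
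\begin{equation}\label{eqnSemistable}
t_i=\prod_{j\in J_i}z_j\qquad(1\leq i\leq r),
\end{equation}
with disjoint nonempty sets $J_i$.

By the semistable reduction theorem of Adiprasito, Liu and Temkin \cite{ALT18}, which builds on \cite{AK00,ADK13}, any given component of $X$ with geometrically integral generic fiber has such a resolution near every point, after a projective alteration of the base. If the point lies on fewer than $r$ components of the snc divisor produced by that theorem, we add further coordinate hyperplanes. This preserves \eqref{eqnSemistable}.

\subsection{Definition of the hybrid space}
Let $(D_j)_{j\in I}$ be the components of the preimage of $\Sigma$ in $Y$. Write $I=I_1\sqcup\dots\sqcup I_r$, where $D_j$ lies over $\{t_i=0\}$ for $j\in I_i$. Choose smooth Hermitian metrics on the bundles $\cO(D_j)$, with canonical sections $1_{D_j}$. Over a neighborhood of $0$ in $U$, define a bounded map $u$ to $\R^I$ by
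\[
u_j=\frac{\log\|1_{D_j}\|}{\log|t_i|}\qquad(j\in I_i).
\]
For a stratum $W\subset Y_0$, let $\sigma_W$ be the set of $u\in\R_{\geq0}^I$ such that $\sum_{j\in I_i}u_j=1$ for every $i$ and $u_j=0$ whenever $W\not\subset D_j$. We define
\[
Y^\hyb=\operatorname{graph}(u)\ \cup\ \bigcup_{W}W\times\sigma_W\ \subset\ Y\times\R^I.
\]
Its topology does not depend on the metrics. For a one-parameter family of curves, the central fiber is the metrized curve complex, and $Y^\hyb$ is the space used in \cite{Shi20}. We identify $Y_s$ with its graph, and we test weak convergence against continuous functions on $Y\times\R^I$.

\subsection{Arbitrary families}
The following standard reduction is not needed for the proofs of the main theorems. It describes the scope of Theorem \ref{thmA}.

\begin{prop}\label{propAnyFamily}
Consider a log smooth projective family of connected klt pairs $(X^\circ,B^\circ)\to S^\circ$ with $mB^\circ$ integral. Suppose that its geometric generic fiber has a good minimal model. Then there are an alteration $S$ of a compactification of $S^\circ$ and a minimal family over $S$, with klt generic fiber and a semistable resolution near every point. Over a dense open set, its fibers are birational to the given ones and have the same spaces of $m$-canonical forms.
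\end{prop}

\begin{proof}
After a finite base change, the generic fiber has a good minimal model. Take a semistable model $Y\to S$ over a projective base. Let $B_Y$ be the closure of the effective part of the crepant pullback of $B^\circ$ to the generic fiber. Then $(Y,B_Y)$ is klt and locally stable, and $mB_Y$ is integral.

By \cite[Theorem 1.1]{HX13}, this pair has a good minimal model $(X,B)$ over $S$, obtained by running a minimal model program. Adding the pullback of an snc divisor on $S$ does not change this program, so $(X,B)\to S$ is locally stable by (LS). The spaces of forms on the general fibers are unchanged. Now apply semistable reduction once more.
\end{proof}

\section{The sheaf $\cO_X(mK_{X/S}+mB)$}\label{secSections}

We keep the notation of Section \ref{secHybrid}, but no semistable resolution is needed here. Put
\[
\cF=\cO_X(mK_{X/S}+mB),\qquad V=H^0(X,\cF),\qquad V_s=H^0(X_s,mK_{X_s}+mB_s).
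\]
Choose $N$ with $\cF^{[N]}\simeq g^*A$ and $A$ very ample.

\subsection{Centers in the central fiber}

\begin{lem}\label{lemFiber}
The centers of $(X,\Delta)$ contained in $P_0$ are exactly the centers of $(X_0,B_0)$. Each of them has a source that is a source for both pairs. On it, the residues of $\theta\in V$ and of $\theta|_{X_0}$ agree up to sign.
\end{lem}

\begin{proof}
The pair $(X,\Delta)$ is snc at the generic points of $X_0$. Choose a log resolution that is an isomorphism there. The strict transforms of the components of $X_0$ are lc strata, and taking residues along them is the same as restricting to $X_0$. So their disjoint union is a log resolution of $(X_0,B_0)$. Their images cover $P_0$. By Proposition \ref{propSources}(1), every center in $P_0$ therefore has a source inside one of them.
\end{proof}

\subsection{Extension with prescribed vanishing}

\begin{lem}\label{lemExtension}
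Near $0$, the sheaf $\cF$ is flat over $S$ and restricts to $\cO(mK_{X_s}+mB_s)$ on each fiber. Let $T_1\subset P_0$ and $T_2\subset P$ be unions of centers, and let $\theta_0\in V_0$ vanish on $T_1\cap T_2$. Then there is $\theta\in V$ such that $\theta|_{X_0}-\theta_0$ vanishes on $T_1$ and $\theta$ vanishes on $T_2$.
\end{lem}

\begin{proof}
We use a cyclic cover to remove the index. Let $h$ be a general section of $A$, and let $X_h\subset X$ be the divisor of $g^*h$. It defines a cover
\[
\kappa\colon\wt X=\operatorname{Spec}_X\bigoplus_{i=0}^{N-1}\cF^{[-i]}\longrightarrow X,
\qquad
K_{\wt X}+\kappa^*\Delta=\kappa^*\big(K_X+\Delta+(1-\tfrac1N)X_h\big).
\]
By Bertini's theorem, adding $(1-\frac1N)X_h$ to $\Delta$ keeps the pair slc and does not change its slc strata. Hence $(\wt X,\kappa^*\Delta)$ is slc, and its slc strata are the components of the preimages of those of $(X,\Delta)$; see \cite[Section 2.3]{Kol13}.

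By (LS), the morphism $\wt X\to S$ is flat with reduced $S_2$ fibers near $0$. The sheaf $\cF$ is an eigensheaf of $\kappa_*\kappa^*g^*A=\bigoplus_{j=1}^N\cF^{[j]}$ for the action of the Galois group $\Gamma\simeq\Z/N$. So it is flat, with $S_2$ restrictions to the fibers. These restrictions agree with $\cO(mK_{X_s}+mB_s)$ in codimension one, and hence everywhere. This proves the first assertion. Note that the eigensection $\wt\theta$ corresponding to a section $\theta$ of $\cF$ satisfies
\begin{equation}\label{eqnEigen}
\wt\theta^{\,N}=\kappa^*(\theta^Nh^{N-1}).
\end{equation}

Let $\wt X\to\wt P\to P$ be the Stein factorization, and let $\wt A$ be the pullback of $A$ to $\wt P$. Then $P=\wt P/\Gamma$. So the reduced preimages $\wt P_0,\wt T_1,\wt T_2$ of $P_0,T_1,T_2$ are unions of centers of $(\wt X,\kappa^*\Delta)$. The log canonical class of this pair is the pullback of $\omega=(\frac1{Nm}+1-\frac1N)\wt A$, and
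\[
\wt A-\omega=\frac{m-1}{Nm}\,\wt A
\]
is ample because $m\geq2$. Thus Proposition \ref{propQlc} applies with $M=\wt A$.

The fiber $\wt X_0$ is reduced, the map $\wt X_0\to\wt P_0$ has connected fibers, and $\wt P_0$ is seminormal. Therefore $\wt\theta_0$ descends to a section of $\wt A$ on $\wt P_0$. By \eqref{eqnEigen}, it vanishes at every point of $\wt T_1\cap\wt T_2$. Since $\wt T_1\cup\wt T_2$ is seminormal, $\wt\theta_0|_{\wt T_1}$ and the zero section on $\wt T_2$ glue to a section on the union.

Extend this section to $\wt P$ and project it to the eigenspace $V$. The projection does not change its restriction to the $\Gamma$-invariant set $\wt T_1\cup\wt T_2$. As $h$ vanishes identically on no center, \eqref{eqnEigen} shows that the resulting $\theta\in V$ has the required properties.
\end{proof}

\subsection{An adapted basis}
For a center $Z\subset P_0$, let $G_Z$ be the space defined in Section \ref{subsecMeasures} for the pair $(X_0,B_0)$.

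\begin{prop}\label{propBasis}
There are $\C$-linear subspaces $E_Z\subset V$, indexed by the centers $Z\subset P_0$, with the following properties.
\begin{enumerate}
\item Every $\theta\in E_Z$ vanishes on every center of $(X,\Delta)$ that does not contain $Z$, and restriction gives an isomorphism $E_Z\to G_Z$.
\item If $\theta=\sum\theta_Z$ with $\theta_Z\in E_Z$, and $Z$ is minimal among the centers with $\theta_Z\neq0$, then $\theta$ does not vanish on $Z$.
\item The restriction map $\bigoplus_ZE_Z\to V_s$ is an isomorphism for all $s$ near $0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $T_2$ be the union of the centers that do not contain $Z$. By Proposition \ref{propQlc}(1), $Z\cap T_2=\partial Z$. Apply Lemma \ref{lemExtension} with $T_1=Z$ to representatives of a basis of $G_Z$, and let $E_Z$ be the span of the resulting sections. This gives (1).

In (2), any other center $Z'$ with $\theta_{Z'}\neq0$ is not contained in $Z$. Hence $\theta_{Z'}$ vanishes on $Z$, while $\theta_Z$ does not.

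By (2), the map in (3) is injective for $s=0$. To prove surjectivity, let $0\neq\theta_0\in V_0$, and let $Z$ be a minimal center on which $\theta_0$ does not vanish. Then $\theta_0$ vanishes on $\partial Z$. So we can subtract an element of $E_Z$ to make it vanish on $Z$. This changes $\theta_0$ only on centers containing $Z$, on which it did not vanish in the first place. The number of centers on which it does not vanish therefore drops, and we conclude by induction.

In particular, $V\to V_0$ is surjective. Since $\cF$ is flat, $f_*\cF$ is locally free and commutes with base change near $0$ \cite[Theorem III.12.11]{Har77}. This gives (3) for $s$ near $0$.
\end{proof}

\section{Convergence of the Narasimhan--Simha measure}\label{secNS}

\subsection{Setup and notation}
With Theorem \ref{thmB} in mind, we allow the generic fiber to be slc. Let $\cZ$ be a center of $(X,B)$, and let $\cW$ be a source of $\cZ$ on a semistable resolution $Y$. Then $\cW$ dominates $S$ and again has the local form \eqref{eqnSemistable}. From now on, $\partial\cZ$ denotes the union of the centers \emph{of $(X,B)$} strictly contained in $\cZ$. Put
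\[
\cC(\cZ)=\{Z\subset P_0\text{ a center}\mid Z\subset\cZ,\ Z\not\subset\partial\cZ\},
\qquad
E=\bigoplus_{Z\in\cC(\cZ)}E_Z.
\]
For $Z\in\cC(\cZ)$, let $\cS(Z)$ be the set of sources of $Z$ contained in $\cW$. It is nonempty by Proposition \ref{propSources}(1). With $c_W$ as in \eqref{eqnVolume}, put
\[
c_Z=\sum_{W\in\cS(Z)}c_W,\qquad w_W=c_W/c_Z.
\]

By minimality of $\cW$, every horizontal lc divisor of $\cW$ maps into $\partial\cZ$. This has two consequences. First,
\begin{equation}\label{eqnNoHorizontal}
\text{no lc stratum of $\cW$ whose image contains $Z$ lies on a horizontal lc divisor of $\cW$.}
\end{equation}
Second, every $\theta\in E$ vanishes on these divisors. So its residue $\theta_s$ on $\cW_s$ is integrable for $s\in U$. Let $\tau_s$ and $\mu_s$ be the measures of the space $\{\theta_s\mid\theta\in E\}$.

\begin{thm}\label{thmPrecise}
For $s\in U$ near $0$, the map $\theta\mapsto\theta_s$ is injective on $E$. As $s\to0$ in $U$,
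\[
\tau_s-\sum_{Z\in\cC(\cZ)}\ \sum_{W\in\cS(Z)}w_W(s)\,\tau_W\otimes\lambda_W\to0
\]
weakly. The same holds with $\mu$ in place of $\tau$.
\end{thm}

If the generic fiber is klt, then $\cZ=P$, $\partial\cZ=\emptyset$ and $\cW=Y$. In that case $E\simeq V_s$ by Proposition \ref{propBasis}(3), and Theorem \ref{thmPrecise} is Theorem \ref{thmA}.

\subsection{Asymptotics of a single form}

\begin{lem}\label{lemSingle}
Let $Z\in\cC(\cZ)$ and $\theta\in E_Z$, and let $\varphi$ be a continuous function on $Y\times\R^I$. As $s\to0$ in $U$,
\[
\int_{\cW_s}\varphi\,|\theta_s|^p
=\sum_{W\in\cS(Z)}c_W(s)\int\varphi\;|\Res_W\theta|^p\otimes\lambda_W+o\big(c_Z(s)\big).
\]
\end{lem}

\begin{proof}
Using a partition of unity, we may assume that $\varphi$ is supported over a small polydisc in $\cW$, centered at a point of $\cW_0$. We take coordinates on it with $|z_j|<1$ that satisfy \eqref{eqnSemistable}. Write $z_j=\exp(-x_j+\sqrt{-1}\,\alpha_j)$. On $\cW_s$ we have $\sum_{j\in J_i}x_j=\ell_i$, and \eqref{eqnLocal} becomes
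\begin{equation}\label{eqnFiberDensity}
|\theta_s|^p=|b(z)|^{p/N}\prod_j|z_j|^{2a_j}\;\Lambda_s.
\end{equation}
Here $\Lambda_s$ is the product of the $dx_j\,d\alpha_j$, with one arbitrarily chosen index omitted from each $J_i$.

\emph{Step 1: an upper bound.}
Let $J^0=\{j\mid a_j=0\}$. For $K\subset J^0$, let $W_K$ be the lc stratum given locally by $z_j=0$ for $j\in K$. Let $b_K$ be the sum of those monomials in the expansion of $b$ that involve every $z_j$ with $j\in J^0\setminus K$ and no $z_j$ with $j\in K$. Then $b=\sum_Kb_K$ and $|b_K|\leq C\prod_{j\in J^0\setminus K}|z_j|$.

If $b_K\neq0$, then $b$ does not vanish identically on $W_K$. By Proposition \ref{propBasis}(1), this forces $\gamma(W_K)\supset Z$. Call $K$ \emph{admissible} if $\gamma(W_K)\supset Z$. We conclude that, for some $\epsilon>0$,
\begin{equation}\label{eqnUpper}
|\theta_s|^p\leq C\sum_{K\text{ admissible}}\beta_K,
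\qquad
\beta_K=\prod_{j\notin K}|z_j|^\epsilon\;\Lambda_s.
\end{equation}
By \eqref{eqnNoHorizontal}, an admissible $K$ is the union of the sets $K_i=K\cap J_i$.

\emph{Step 2: the negligible terms.}
The mass of $\beta_K$ is at most a constant times a product of one factor for each $i$. If $K_i\neq\emptyset$, we integrate first over the simplex in the variables $x_j$ with $j\in K_i$, and the factor is $O(\ell_i^{|K_i|-1})$. If $K_i=\emptyset$, the factor is $O(|t_i|^\epsilon\ell_i^{|J_i|-1})=o(1)$.

Let $K$ be admissible. By Proposition \ref{propSources}(1), $W_K$ contains some $W\in\cS(Z)$. This $W$ need not meet the chart. It satisfies $k_i(W)+1\geq\max(|K_i|,1)$ for all $i$, so the mass of $\beta_K$ is $O(c_W)$. Suppose that $W\neq W_K$. By \eqref{eqnNoHorizontal}, $k_i(W)+1>|K_i|$ for some $i$. Since $\ell_i\to\infty$, the mass of $\beta_K$ is then $o(c_W)$. Hence the terms with $W_K\notin\cS(Z)$ contribute $o(c_Z)$ to \eqref{eqnUpper}.

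\emph{Step 3: the main terms.}
Let $W_K\in\cS(Z)$, so that every $K_i$ is nonempty. Fix $\delta>0$ and consider
\[
R_K=\big\{|z_j|\geq\delta\text{ for }j\notin K,\quad x_j\geq\sqrt{\ell_i}\text{ for }j\in K_i\text{ and all }i\big\}.
\]
For $s$ near $0$, these regions are pairwise disjoint.

The part of $\beta_K$ where $|z_j|<\delta$ for some $j\notin K$ has mass at most $C\delta^\epsilon c_{W_K}$. Among the remaining points, consider those with $x_j<\sqrt{\ell_i}$ for some $j\in K_i$. If $|K_i|=1$, there are none for small $s$. Otherwise they have mass $O(\ell_i^{-1/2}c_{W_K})$. By \eqref{eqnUpper} and Step 2, the mass of $|\theta_s|^p$ outside the union of the $R_K$ is therefore at most $(C\delta^\epsilon+o(1))c_Z$, with $C$ independent of $\delta$.

On $R_K$, the coordinates $z_j$ with $j\in K$ tend to zero uniformly. The components of $u$ corresponding to $j\in K_i$ are $x_j/\ell_i+o(1)$, and all other components are $o(1)$. In the definition of $\Lambda_s$, choose the omitted indices in the $K_i$, and integrate first with $(z_j)_{j\notin K}$ fixed. This inner integral is over a torus times a product of simplices. Its volume is $(1+o(1))c_{W_K}$, and $u$ becomes equidistributed on it with respect to $\lambda_{W_K}$. The remaining factors in \eqref{eqnFiberDensity} converge uniformly to $|\Res_{W_K}\theta|^p$. Thus
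\[
\frac1{c_{W_K}}\int_{R_K}\varphi\,|\theta_s|^p\longrightarrow
\int_{\{|z_j|\geq\delta\text{ for }j\notin K\}}\varphi\;|\Res_{W_K}\theta|^p\otimes\lambda_{W_K}.
\]
The residues are integrable by \eqref{eqnIntegrable}. Summing over $K$ and letting $\delta\to0$ proves the lemma.
\end{proof}

\subsection{Asymptotics of homogeneous functions}
The weights lie in $[0,1]$. It therefore suffices to prove Theorem \ref{thmPrecise} along a sequence $s\to0$ for which each $w_W(s)$ has a limit $w_W$. We fix such a sequence until the end of Section \ref{secPB}.

Write $E^*=\bigoplus_ZE_Z^*$, and fix a norm on this space. Define the normalized evaluation on $\cW_s$ by
\[
e_s=\sum_Ze_{Z,s},\qquad e_{Z,s}(\theta)=c_Z(s)^{-m/2}\,(\theta_Z)_s,
\]
where $\theta_Z$ is the component of $\theta$ in $E_Z$. For $W\in\cS(Z)$, define $e_W(\theta)=\Res_W\theta_Z$. Both $e_{Z,s}$ and $e_W$ take values in $E_Z^*$.

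\begin{lem}\label{lemHomogeneous}
For every homogeneous function $\Phi$ on $E^*$,
\[
\Phi(e_s)\longrightarrow\sum_{Z\in\cC(\cZ)}\ \sum_{W\in\cS(Z)}w_W\,\Phi(e_W)\otimes\lambda_W
\quad\text{weakly.}
\]
\end{lem}

\begin{proof}
We first treat a single summand $E_Z\neq0$, and show that
\begin{equation}\label{eqnBlock}
\Phi(e_{Z,s})\longrightarrow\sum_{W\in\cS(Z)}w_W\,\Phi(e_W)\otimes\lambda_W.
\end{equation}
Let $\theta_1,\dots,\theta_d$ be a basis of $E_Z$, and let $\Omega\subset P$ be the open set where $\theta_1$ does not vanish. It meets $Z$. By \eqref{eqnRatio} and Lemma \ref{lemSingle}, the convergence \eqref{eqnBlock} holds for test functions with compact support over $\Omega$.

Moreover, $|\Phi(e_{Z,s})|\leq C\sum_j|(\theta_j)_s|^p/c_Z$. By Lemma \ref{lemSingle}, the right side converges weakly to a finite measure. This limit has no mass over $P\setminus\Omega$, because the preimage of this set in each $W\in\cS(Z)$ is a proper subvariety. A cutoff argument now gives \eqref{eqnBlock} for all test functions.

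Apply \eqref{eqnBlock} to $\Phi(\xi)=\|\xi\|^p$. The limit of $\|e_{Z,s}\|^p$ lies over $Z$ and has no mass over any proper subvariety of $Z$. So the limits for distinct centers $Z,Z'$ are mutually singular. Any weak limit of $\min(\|e_{Z,s}\|^p,\|e_{Z',s}\|^p)$ is dominated by both of them, and hence
\begin{equation}\label{eqnDisjoint}
\int_{\cW_s}\min\big(\|e_{Z,s}\|^p,\|e_{Z',s}\|^p\big)\longrightarrow0.
\end{equation}

Finally, $\Phi(\xi)-\sum_Z\Phi(\xi_Z)$ vanishes when at most one component $\xi_Z$ is nonzero. By homogeneity and compactness of the unit sphere, for each $\delta>0$ there is $C_\delta$ such that
\[
\Big|\Phi(\xi)-\sum_Z\Phi(\xi_Z)\Big|\leq\delta\sum_Z\|\xi_Z\|^p+C_\delta\sum_{Z\neq Z'}\min\big(\|\xi_Z\|^p,\|\xi_{Z'}\|^p\big).
\]
The measures $\|e_{Z,s}\|^p$ have bounded mass. So \eqref{eqnDisjoint} shows that $\Phi(e_s)-\sum_Z\Phi(e_{Z,s})$ tends to zero in total variation. The lemma now follows from \eqref{eqnBlock}.
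\end{proof}

\subsection{Asymptotics of $\tau_s$}

\begin{proof}[Proof of Theorem \ref{thmPrecise} for $\tau_s$]
For $v\in E$, put $n_s(v)=\int_{\cW_s}|e_s(v)|^p$. Apply Lemma \ref{lemHomogeneous} to $\xi\mapsto|\xi(v)|^p$. The integral of $|\Res_Wv_Z|^p$ equals $n_Z(v_Z)$ for every $W\in\cS(Z)$, and the weights over $Z$ add up to one. Therefore
\[
n_s(v)\longrightarrow n_0(v):=\sum_Zn_Z(v_Z),
\]
and $n_0(v)>0$ for $v\neq0$. Since $p\leq1$, we have $|n_s(v)-n_s(v')|\leq n_s(v-v')\leq C\|v-v'\|^p$. So the convergence is uniform on the unit sphere, and $n_s/n_0\to1$ uniformly on $E\setminus\{0\}$. In particular, $\theta\mapsto\theta_s$ is injective for $s$ near $0$.

Put $\Phi_s(\xi)=\max_{v\neq0}|\xi(v)|^p/n_s(v)$, and define $\Phi_0$ in the same way from $n_0$. Then
\begin{equation}\label{eqnUniform}
\Phi_s/\Phi_0\to1\quad\text{uniformly on }E^*\setminus\{0\}.
\end{equation}
The forms $e_s(v)$ run through the whole space defining $\tau_s$, so $\tau_s=\Phi_s(e_s)$. By \eqref{eqnUniform} and Lemma \ref{lemHomogeneous},
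\[
\tau_s\longrightarrow\sum_Z\sum_{W\in\cS(Z)}w_W\,\Phi_0(e_W)\otimes\lambda_W.
\]
For $\xi\in E_Z^*$, the maximum defining $\Phi_0(\xi)$ is attained at some $v\in E_Z$. Indeed, the other components of $v$ increase $n_0(v)$ without changing $\xi(v)$. Since $E_Z\simeq G_Z$, this gives $\Phi_0(e_W)=\tau_W$.
\end{proof}

\section{Convergence of the pluri-Bergman measure}\label{secPB}

\begin{proof}[Proof of Theorem \ref{thmPrecise} for $\mu_s$]
We keep the notation of the previous section. Consider the Hermitian form
\[
H_s(v,v')=\int_{\cW_s}\frac{e_s(v)\overline{e_s(v')}}{\Phi_s(e_s)^{m-1}}
\]
on $E$. The function $\xi\mapsto\xi(v)\overline{\xi(v')}\,\Phi_0(\xi)^{1-m}$ is homogeneous, because $2-p(m-1)=p$. By \eqref{eqnUniform} and Lemma \ref{lemHomogeneous},
\[
H_s(v,v')\longrightarrow\sum_Z\sum_{W\in\cS(Z)}w_W\int_W\frac{\Res_Wv_Z\;\overline{\Res_Wv'_Z}}{\tau_W^{m-1}}
=\sum_ZH_Z(v_Z,v'_Z).
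\]
Thus $H_s$ converges to the positive definite form $H_0=\bigoplus_ZH_Z$.

By \eqref{eqnFormulas}, $\mu_s=\Psi_s(e_s)$, where $\Psi_s(\xi)=\|\xi\|^2_{H_s^*}\Phi_s(\xi)^{1-m}$. Define $\Psi_0$ in the same way from $H_0$ and $\Phi_0$. Then $\Psi_s/\Psi_0\to1$ uniformly on $E^*\setminus\{0\}$. Since $H_0$ is an orthogonal sum, $\Psi_0(e_W)=\mu_W$. One more application of Lemma \ref{lemHomogeneous} completes the proof of Theorem \ref{thmPrecise}, and with it that of Theorem \ref{thmA}.
\end{proof}

\section{Convergence on the moduli space}\label{secModuli}

\subsection{The local picture}

\begin{proof}[Proof of Theorem \ref{thmB}]
We give the proof for $\tau$; the proof for $\mu$ is identical. Let $s_k\to0$ be a convergent sequence in $S$. It suffices to show that $\tau_{X_{s_k},B_{s_k}}\to\tau_{X_0,B_0}$ along some subsequence.

\emph{Step 1: reductions.}
Pass to a subsequence whose Zariski closure is minimal, and replace $S$ by this closure. Then $S$ is irreducible, and the sequence eventually leaves every proper closed subset. We may assume that $\dim S>0$.

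We may replace $S$ by any projective alteration. Indeed, the sequence lifts, a subsequence of the lift converges by properness, and the fibers do not change. The lifted sequence still leaves every proper closed subset. We may also shrink $S$ around the limit point.

We can therefore assume that $S$ is smooth and affine, and that the components of $X$ and the centers $\cZ$ of $(X,B)$ have geometrically integral generic fibers. By flattening \cite{RG71}, we can also assume that every $\cZ$ is flat over $S$. Under further alterations, the centers of $(X,B)$ are then simply pulled back. In particular, their fibers over $0$ do not change.

For general $s$, the centers of $(X_s,B_s)$ are the fibers $\cZ_s$, with the same inclusions as the $\cZ$. Thus $\tau_{X_s,B_s}=\sum_\cZ\tau_{\cZ_s}$. On the other hand, by Proposition \ref{propQlc}(1) applied to $(X,B)$, each center of $(X_0,B_0)$ lies in a unique smallest $\cZ$. So the sets $\cC(\cZ)$ partition the centers of $(X_0,B_0)$. It remains to prove, for each $\cZ$ and along a subsequence, that
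\begin{equation}\label{eqnGoal}
\tau_{\cZ_{s_k}}\longrightarrow\sum_{Z\in\cC(\cZ)}\tau_Z.
\end{equation}

Fix $\cZ$. Neither side of \eqref{eqnGoal} is affected by a further alteration. So we may assume that $\cZ$ has a source $\cW$ on a semistable resolution. The points $s_k$ eventually lie in $U$, and we are in the setting of Section \ref{secNS}.

\emph{Step 2: the space of integrable residues.}
For general $s$, each component of $\cW_s$ is a source of $\cZ_s$. By \eqref{eqnIntegrable}, a section in $V_s$ has an integrable residue there if and only if it vanishes on $(\partial\cZ)_s$. We claim that, for $s=s_k$ with $k$ large, these residues are exactly the residues of the elements of $E$.

By Proposition \ref{propBasis}(3), we have $V_s\simeq E'\oplus E\oplus E''$. Here $E'$ is the sum of the $E_Z$ with $Z\subset\partial\cZ$, and $E''$ is the sum of the $E_Z$ with $Z\not\subset\cZ$. The elements of $E''$ vanish on $\cZ$, and those of $E$ vanish on $\partial\cZ$. So it suffices to show that, for large $k$, no nonzero element of $E'$ vanishes on $(\partial\cZ)_{s_k}$.

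Suppose otherwise. After passing to a subsequence, we find unit vectors $\theta_k\in E'$ that vanish on $(\partial\cZ)_{s_k}$ and converge to a unit vector $\theta$. The components of $\partial\cZ$ are flat over $S$, so they map openly to $S$. Every point of $(\partial\cZ)_0$ is thus a limit of points of $(\partial\cZ)_{s_k}$. Hence $\theta$ vanishes on $(\partial\cZ)_0$. This contradicts Proposition \ref{propBasis}(2), and the claim follows.

\emph{Step 3: passing to the limit.}
If $\cW_s$ has $d$ components, then $\gamma_*|\theta_s|^p$ is $d$ times the corresponding measure for one component, by Proposition \ref{propSources}(2). By \eqref{eqnFormulas} and \eqref{eqnRatio}, this common factor does not affect the pushforwards of the Narasimhan--Simha and pluri-Bergman measures. Together with Step 2, this gives $\tau_{\cZ_{s_k}}=\gamma_*\tau_{s_k}$, where $\tau_s$ is the measure in Theorem \ref{thmPrecise}.

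Now push the conclusion of that theorem forward to $P$. By Lemma \ref{lemFiber} and Section \ref{subsecMeasures}, the pushforward of $\tau_W\otimes\lambda_W$ is $\tau_Z$ for every $W\in\cS(Z)$. Since $\sum_{W\in\cS(Z)}w_W(s)=1$, we obtain \eqref{eqnGoal}.
\end{proof}

\subsection{The global picture}

\begin{proof}[Proof of Corollary \ref{corC}]
The moduli stack of stable pairs is a proper Deligne--Mumford stack \cite{Kol23}. Let $S$ be the reduction of an \'etale atlas, and let $(X,B)\to S$ be the corresponding family. It is a minimal family with $P=X$, and the map $S\to\overline M$ is open and surjective.

Let $\varphi$ be a continuous function on $\overline C$, and pull it back to $X$. By Theorem \ref{thmB}, the function $s\mapsto\int\varphi\,\tau_{X_s,B_s}$ is continuous on $S$. The measure \eqref{eqnDefinition} is preserved by isomorphisms of pairs. So this function descends to $\overline M$, where it is again continuous. The same argument applies to $\mu$.
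\end{proof}

\end{document}
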